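\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\hspace*{0.8cm}}

\begin{document}

\title{{\bf Seeded Canonical Labeling of Automata, Maps\\ and Arbitrary Permutation Tuples in Near-Linear Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A canonical labeling renames the elements of a structure so that isomorphic structures become equal. We study this task for structures in which one marked element determines names for all the others. Examples are strongly connected automata, port-labeled graphs, maps on surfaces of any genus, and triangulations of fixed dimension. The standard method tries every element as the marked one and takes quadratic time.

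We construct a family of canonical labelings indexed by a random seed, which is drawn once and then serves for all inputs. For a strongly connected automaton with $n$ states and $d$ letters, we compute the labeling with error probability at most $\delta$ in expected time $O((d+\log(1/\delta))\,n\log^2 n)$. The algorithm elects a state, up to automorphism, by a short sequence of yes/no queries, each phrased in terms of objects built earlier. This resembles the way in which Dieudonn\'e and Pelc compress advice for leader election.

As a consequence, simultaneous conjugacy of two arbitrary $d$-tuples of permutations of $n$ points, with any number of orbits, can be decided without error in expected time $O((d+\log n)\,n\log^2 n)$. Within the same bound we compute, with high probability, the centralizer in the symmetric group of any permutation group given by $d$ generators. The best published bound for general simultaneous conjugacy saved only a subpolynomial factor over the quadratic algorithm from 1977.
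\end{abstract}

\section{Introduction}

{\bf Background.}
An isomorphism test compares two structures. A canonical labeling looks at one structure and turns it into a standard representative of its isomorphism class. The second tool is the one needed when many structures have to be classified or looked up, for instance in a census of triangulations \cite{Bu}. It is also needed to compare two structures that have many connected components.

In many structures, the choice of a single element removes all ambiguity. In a connected graph with port numbers, a breadth-first search from a given node names all nodes in linear time. The same holds for maps, triangulations and strongly connected automata. Canonical labeling is then a leader election problem: a starting point must be chosen by a rule that ignores the names used in the input. The standard rule runs the search from every point and keeps the lexicographically smallest outcome, at quadratic cost.

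\medskip\noindent
{\bf Model and Problem Description.}
An {\em automaton} $A$ consists of a set $V$ of $n\ge1$ {\em nodes}, maps $a_1,\dots,a_d:V\to V$ called {\em letters} ($d\geq 1$), and an integer {\em color} $\chi(v)$ for each node $v$. There is no initial node. The image of $v$ under $a$ is written $va$, and products are read from left to right. An isomorphism is a color-preserving bijection $\varphi$ such that $\varphi(va_j)=\varphi(v)a_j$ for all $v$ and $j$. An automaton is {\em connected} if every node can be reached from every other one by applying letters.

A {\em tuple} is an automaton whose letters are permutations and whose color is constant. Every tuple is a disjoint union of connected ones, called its components. These are the orbits of the group generated by the letters. The {\em simultaneous conjugacy problem} asks, for permutations $a_1,\dots,a_d$ and $b_1,\dots,b_d$ of $n$ points, whether some permutation $\tau$ satisfies $b_j=\tau^{-1}a_j\tau$ for all $j$. This is the isomorphism problem for tuples. The automorphism group of a tuple is the centralizer of $\langle a_1,\dots,a_d\rangle$ in the symmetric group.

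A {\em canonical labeling} of a class of automata is a function $\can$ that assigns to each member an isomorphic copy with nodes $1,\dots,n$, such that $\can(A)=\can(B)$ whenever $A\cong B$.

We work on a word RAM in which a node, a color or an array index fits in one word. There are two independent sources of random bits. The {\em seed} is common to all inputs and selects the canonical labeling. Its bits are generated when first needed and are then stored. The {\em coins} are private to each execution and only serve to evaluate this labeling quickly. We address the following question.
\begin{quotation}
\noindent
Can a canonical labeling be computed, and can simultaneous conjugacy of arbitrary tuples be decided, in time close to the input size $dn$?
\end{quotation}

A fast test for pairs of connected tuples would not answer either part. It gives no canonical labeling. Moreover, for tuples with $\sqrt n$ components of size $\sqrt n$, trying all starting points costs order $dn^{3/2}$. So does comparing the components in pairs, even if each comparison takes linear time.

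\medskip\noindent
{\bf Our results.}
For almost every seed $\rho$ we define a canonical labeling $\can_\rho$ of all connected automata. Our main result (Theorem~\ref{main}) is an algorithm that, for each such seed and each input $A$, returns $\can_\rho(A)$ with probability at least $1-\delta$. For each input, its expected time over the seed and the coins is
\[
O\big((d+\log(1/\delta))\,n\log^2 n\big).
\]
To our knowledge, no canonical labeling for these structures, seeded or not, was known to be computable in time $O(n^{2-\varepsilon})$, even for connected tuples with $d=2$.

The labeling extends to disjoint unions of connected automata (Theorem~\ref{union}). We deduce an algorithm for general simultaneous conjugacy that never errs and has expected time $O((d+\log n)n\log^2 n)$ (Theorem~\ref{scp}). Brodnik, Malni\v c and Po\v zar \cite{BMP2} left open even the bound $O(n^{2-\varepsilon})$ for fixed $d$. In the same expected time we compute, with high probability, the centralizer of any permutation group in the symmetric group (Theorem~\ref{cent}). We also get near-linear complete invariants for port-labeled graphs, maps, triangulations, and conjugacy classes of subgroups of a free group (Proposition~\ref{appl}).

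All these algorithms are randomized. Labelings computed with different seeds cannot be compared, and we do not obtain a deterministic canonical labeling in subquadratic time.

\medskip\noindent
{\bf Related work.}
Simultaneous conjugacy was solved in time $O(dn^2)$ by Fontet \cite{Fo} and again by Hoffmann \cite{Hof}. An $O(dn\log(dn))$ algorithm for connected tuples was proposed in \cite{Sr} and shown to be incorrect in \cite{BMP1}. The latter paper solves the connected case in time $O(n^2\log d/\log n+dn\log n)$. It repeatedly finds a word that fixes some candidate nodes but not others, and keeps the smaller part. We use this step too. In \cite{BMP2}, this test is combined with an $O(dn^2)$ canonical labeling to get time $o(n^2)$ for arbitrary tuples and fixed $d$. Faster algorithms for centralizers and for comparing two orbits are known under additional hypotheses, such as a small base or a shallow Schreier tree \cite{Po,Se}.

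Isomorphism of maps takes linear time on the sphere \cite{HW} and on every fixed surface \cite{KMNZ}. For unrestricted genus, it was conjectured in \cite{KMNZ} that even a single comparison cannot be done in time $O(n^{2-\varepsilon})$. Our bounds rule this out if randomization is allowed. The isomorphism signatures of triangulations in \cite{Bu} are computed by trying all starting points.

Several of our tools are known. Keeping the smaller half goes back to Hopcroft \cite{Hop}, and our procedure {\tt Contract} computes Schreier generators for the action on a block, cf.~\cite{Se}. Products of the form $g_1^{e_1}\cdots g_k^{e_k}$ were used by Babai and Szemer\'edi \cite{BS}, and random subproducts are taken from \cite{BCFLS}. Our random recipes are a variant of the Fibonacci cubes of Cooperman \cite{Co} and Dixon \cite{Di}, stopped after $O(\log n)$ steps. Claims~\ref{step} and~\ref{flat} follow their approach through the $\ell_2$ norm. Using fewer samples to detect larger quantities is in the spirit of Levin's work investment strategy, cf.~\cite{Go}, and of precision sampling \cite{AKO}. The use of a shared seed to make independent executions agree appears in \cite{ILPS}. The main new ingredient is a rule for selecting a query that is both invariant under isomorphism and cheap to evaluate (Claims~\ref{win}--\ref{cost}).

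Our language of election and advice follows the work of Dieudonn\'e and Pelc \cite{DP} on leader election with advice in anonymous networks, a model going back to \cite{An,YK}. Nodes of such a network differ by their views, which are very long objects. The oracle of \cite{DP} separates the nodes by a trie of yes/no queries, and keeps each query short by phrasing it in terms of labels created by earlier queries. Our queries are also short, to save time instead of bits. Two other things differ. In a tuple all views are equal, so our queries concern closed walks. Also, there is no oracle: executions on isomorphic inputs have to find the same queries on their own.

\section{Preliminaries}

Logarithms are binary, except for $\ln$. In time bounds, $\log x$ stands for $\max(1,\log x)$. The two propositions below are standard.

Let $v$ be a node of a connected automaton $A$. Number the nodes in the order in which they are discovered by a breadth-first search from $v$ that tries letters in increasing order. Denote the resulting copy of $A$ by $\code(A,v)$. It is computed in time $O(dn)$.

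\begin{proposition}\label{root}
Let $A$ and $B$ be connected. Then $\code(A,u)=\code(B,v)$ if and only if some isomorphism from $A$ to $B$ maps $u$ to $v$. This isomorphism is unique and can be found in time $O(dn)$.
\end{proposition}

\begin{proof}
An isomorphism that maps $u$ to $v$ maps one search onto the other, and so it matches nodes with equal numbers. Conversely, if the codes are equal, then matching nodes with equal numbers is an isomorphism.
\end{proof}

In particular, only the identity of $\Aut(A)$ fixes a node. Hence every orbit of a subgroup $H\le\Aut(A)$ has $|H|$ elements. A connected tuple is {\em regular} if its automorphism group is transitive.

\begin{proposition}\label{reg}
Let $A$ be a connected tuple, and let $G$ be the group generated by its letters.
\begin{enumerate}
\item If $A$ is not regular, then $|G|\ge 2n$.
\item In time $O(dn\log n)$ one can decide whether $A$ is regular and, if so, find at most $\log n$ generators of $\Aut(A)$.
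\end{enumerate}
\end{proposition}

\begin{proof}
Fix a node $x$. The order of $G$ is $n$ times the order of the stabilizer of any node. If $|G|=n$, then for every node $y$ the map $xg\mapsto yg$, for $g\in G$, is a well-defined automorphism. This proves Part 1.

For Part 2, maintain a list $\Phi$ of automorphisms, initially empty, and the orbit $O$ of $x$ under $\langle\Phi\rangle$. While there is a node $y\notin O$, look for an automorphism mapping $x$ to $y$. If there is none, then $A$ is not regular. Otherwise append it to $\Phi$. The group $\langle\Phi\rangle$ grows strictly, so $|O|=|\langle\Phi\rangle|$ at least doubles. Thus there are $O(\log n)$ tests, and recomputing $O$ takes total time $O(n\log n)$. If $O=V$, then $|\langle\Phi\rangle|=n$, and so $\langle\Phi\rangle=\Aut(A)$.
\end{proof}

Let $h$ be a non-constant integer function on a set $S$, and let $S_0$ be the set on which $h$ is smallest. Define ${\tt Cut}(S,h)$ as $S_0$ if $|S_0|\le|S|/2$, and as $S\setminus S_0$ otherwise. This set is non-empty and has at most $|S|/2$ elements.

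Procedure {\tt Contract} takes a connected automaton and a non-empty set $S$ of candidate nodes. It tries to cover the automaton by disjoint monochromatic copies $\beta_1(S),\beta_2(S),\dots$ of $S$, called {\em blocks}. Any obstacle lets it halve the number of candidates. If there is no obstacle, the automaton is rewritten as a tuple on $S$ alone, whose letters are indexed by a block label and an old letter. Later queries are phrased in these new letters.

\begin{algorithm}[ht]
\caption{{\tt Contract}$(A,S)$}
{\bf start:} $b\leftarrow1$; $i\leftarrow1$; $\beta_1\leftarrow$ the identity on $S$\\
give label 1 to the nodes of $S$ and label 0 to all other nodes\\
{\bf while} $i\le b$ {\bf do}\\
\ind {\bf if} $h(s)=\chi(\beta_i(s))$ is not constant on $S$ {\bf then} $S\leftarrow{\tt Cut}(S,h)$; {\bf go to start}\\
\ind {\bf for} $j=1$ {\bf to} $d$ {\bf do}\\
\ind\ind $\gamma(s)\leftarrow\beta_i(s)a_j$, for all $s\in S$\\
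\ind\ind {\bf if} $h(s)=|\gamma^{-1}(\gamma(s))|$ is not constant on $S$ {\bf then} $S\leftarrow{\tt Cut}(S,h)$; {\bf go to start}\\
\ind\ind {\bf if} $\gamma$ is not injective {\bf then} $S\leftarrow\gamma(S)$; {\bf go to start}\\
\ind\ind {\bf if} $h(s)=\mathrm{label}(\gamma(s))$ is not constant on $S$ {\bf then} $S\leftarrow{\tt Cut}(S,h)$; {\bf go to start}\\
\ind\ind {\bf if} the nodes of $\gamma(S)$ have label 0 {\bf then} $b\leftarrow b+1$; $\beta_b\leftarrow\gamma$; give them label $b$\\
\ind\ind $t(i,j)\leftarrow$ the common label of the nodes of $\gamma(S)$\\
\ind\ind $\pi_{i,j}\leftarrow$ the permutation $s\mapsto\beta_{t(i,j)}^{-1}(\gamma(s))$ of $S$\\
\ind $i\leftarrow i+1$\\
{\bf return} the tuple with node set $S$, color 0, and letters $\pi_{i,j}$ in the lexicographic order of $(i,j)$
\end{algorithm}

\begin{lemma}\label{contract}
Let $A'={\tt Contract}(A,S)$ have $n'$ nodes and $d'$ letters.
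\begin{enumerate}
\item $A'$ is a connected tuple with $n'\le|S|$ and $d'n'=dn$. It is computed in time $O(dn(1+\log(|S|/n')))$.
\item Every isomorphism $\varphi:A\to B$ restricts to an isomorphism from $A'$ to ${\tt Contract}(B,\varphi(S))$.
\item Every automorphism of $A'$ extends to an automorphism of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every restart at least halves $|S|$. For the assignment $S\leftarrow\gamma(S)$, this is because all fibers of $\gamma$ then have the same size, which is at least 2. Between restarts, the maps $\beta_i$ are injective and have disjoint images, so $b|S|\le n$. Each pair $(i,j)$ takes time $O(|S|)$, and hence one pass takes time $O(dn)$. This gives the time bound.

In the last pass we have, for all $s\in S$, $i\le b$ and $j\le d$,
\begin{equation}\label{eq:block}
\beta_i(s)\,a_j=\beta_{t(i,j)}(s\pi_{i,j}).
\end{equation}
Thus the union of the blocks is closed under all letters, and so it equals $V$. It follows that $bn'=n$ and $d'n'=bdn'=dn$. For $s,s'\in S$, take a sequence of letters leading from $s=\beta_1(s)$ to $s'=\beta_1(s')$ in $A$. Applying (\ref{eq:block}) along it gives a product of letters of $A'$ that maps $s$ to $s'$. This proves Part 1.

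For Part 2, run the two executions side by side. By induction on the number of instructions, $\varphi$ carries the set $S$, the maps $\beta_i$ and $\gamma$, the labels and the functions $h$ of the first execution to those of the second. Hence all tests have the same outcome, and $\varphi$ carries each $\pi_{i,j}$ to its counterpart.

For Part 3, extend $\psi\in\Aut(A')$ by $\beta_i(s)\mapsto\beta_i(\psi(s))$. This is a bijection of $V$. It preserves colors because blocks are monochromatic, and it commutes with all letters by (\ref{eq:block}).
\end{proof}

\section{Labeling in the connected case}

We first explain the idea of the algorithm. If the current tuple is regular, then all its nodes are equivalent and any of them can be the leader. Otherwise, some product $w$ of letters fixes some nodes but not all. The query ``are you fixed by $w$?'' then halves the set of candidates, and {\tt Contract} produces the next tuple. Written out, $w$ may be very long. We describe it through $O(\log n)$ auxiliary permutations, each defined from the earlier ones or from the letters. Once these are tabulated, a node answers the query in time $O(\log n)$.

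The difficulty is to choose $w$ without referring to any particular node. The seed supplies a list $w_1,w_2,\dots$ of random products whose mean number of fixed nodes is at least 1. However, this mean may come from a fraction $1/f$ of the products, each fixing $f$ nodes, where $f$ is unknown. Scanning the list for the first product that has a fixed node would then cost about $fn$ evaluations.

We select instead {\em the first index $i$ such that $w_i$ fixes at least $i$ nodes}. This rule is invariant under isomorphism. Such an index exists with constant probability, because the probabilities of the events ``at least $i$ fixed nodes'' sum to the mean. Finally, about $n/i$ random nodes suffice to notice that $w_i$ qualifies, and these numbers sum to $O(n\log n)$.

We now give the details. A {\em recipe} of length $k$ for $d$ letters is a list of definitions of permutations $g_1,\dots,g_k$. For $e\in\{0,1\}^t$, write $c(e)=g_1^{e_1}\cdots g_t^{e_t}$. The definition of $g_t$ has one of two forms:
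\[
\mbox{(I)}\ \ g_t=c(e)^{-1}c(e'),\ \ e,e'\in\{0,1\}^{t-1};\qquad\quad
\mbox{(II)}\ \ g_t=a_1^{e_1}\cdots a_d^{e_d},\ \ e\in\{0,1\}^{d}.
\]
In a {\em random recipe}, all forms and all exponents are given by independent fair bits.

A {\em query} $Q$ is a recipe together with two vectors $e,e'\in\{0,1\}^k$. In any tuple with $d$ letters it defines the permutation $w=c(e)c(e')^{-1}$ and the set $\Fix(Q)$ of nodes fixed by $w$. All $g_t$ and their inverses can be tabulated in time $O(dnk+nk^2)$. After that, testing whether one node is in $\Fix(Q)$ takes time $O(k)$.

The query {\em splits} a connected tuple $B$ with node set $U$ if $\emptyset\ne\Fix(Q)\ne U$. In this case let
\[
{\tt Next}(B,Q)={\tt Contract}\big(B,{\tt Cut}(U,\mathbf 1_{\Fix(Q)})\big).
\]
A sequence of queries is called {\em advice}. It plays the role of one branch of the trie in \cite{DP}. Given advice, the election is deterministic.

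\begin{algorithm}[ht]
\caption{{\tt Elect}$(A,(Q_0,\dots,Q_{z-1}))$}
$A_0\leftarrow{\tt Contract}(A,V)$\\
{\bf for} $\ell=0$ {\bf to} $z-1$ {\bf do}\\
\ind {\bf if} $Q_\ell$ has the wrong number of letters for $A_\ell$, or does not split $A_\ell$ {\bf then fail}\\
\ind $A_{\ell+1}\leftarrow{\tt Next}(A_\ell,Q_\ell)$\\
{\bf if} $A_z$ is regular {\bf then return} its node set {\bf else fail}
\end{algorithm}

Let $A_\ell$ have $n_\ell$ nodes and $d_\ell$ letters. Lemma~\ref{contract} gives
\begin{equation}\label{eq:levels}
n_\ell\le n/2^\ell\qquad\mbox{and}\qquad d_\ell n_\ell=dn .
\end{equation}
Hence there are at most $1+\log n$ levels $\ell$. The time bounds of Lemma~\ref{contract} telescope, so all calls of {\tt Contract} together take time $O(dn\log n)$.

\begin{lemma}\label{elect}
Let $A$ be a connected automaton, and fix any advice.
\begin{enumerate}
\item If $\varphi:A\to B$ is an isomorphism, then {\tt Elect} either fails on both $A$ and $B$, or returns sets $L$ and $\varphi(L)$, respectively.
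\item A set $L$ returned on $A$ is an orbit of $\Aut(A)$. In particular, $\code(A,v)$ is the same for all $v\in L$.
\item If all recipes have length $O(\log n)$, then {\tt Elect} takes time $O(dn\log^2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism of tuples commutes with all products of letters and of their inverses, so it preserves the answers to every query. By Lemma~\ref{contract} and induction, $\varphi$ restricts to an isomorphism $A_\ell\to B_\ell$ at every level. This proves Part 1.

Taking $B=A$ shows that $L$ is invariant under $\Aut(A)$. Since $A_z$ is regular, any node of $L$ is mapped to any other by an automorphism of $A_z$. This automorphism extends successively to $A_{z-1},\dots,A_0$ and $A$, which proves Part 2.

Evaluating $Q_\ell$ takes time $O(dn\log n+n_\ell\log^2n)$. Part 3 follows from (\ref{eq:levels}) and Proposition~\ref{reg}.
\end{proof}

It remains to find the advice. The seed $\rho$ consists of independent infinite tapes of fair bits, one for each pair $(\ell,r)$ with $\ell\ge0$ and $r\ge1$. Procedure {\tt FindQuery} takes a connected non-regular tuple $B$, a level $\ell$, and an error bound $\eta\le1/2$. An iteration of its outer loop is called an {\em attempt}. We have not optimized the constants.

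\begin{algorithm}[ht]
\caption{{\tt FindQuery}$(B,\ell,\eta)$}
$N\leftarrow$ the number of nodes of $B$; \ $k\leftarrow12\lceil100\ln(2N)\rceil$\\
{\bf for} $r=1,2,\dots$ {\bf do}\\
\ind read from the start of tape $(\ell,r)$ a random recipe of length $k$ for the letters of $B$,\\
\ind\ind followed by $N$ pairs of vectors from $\{0,1\}^k$\\
\ind $P_1,\dots,P_N\leftarrow$ the queries formed by this recipe and these pairs\\
\ind tabulate $g_1,\dots,g_k$ and their inverses\\
\ind {\bf for} $i=1$ {\bf to} $N$ {\bf do}\\
\ind\ind using the coins, draw $m_i=\lceil(N/i)\ln(1/\eta)\rceil$ independent uniform nodes of $B$\\
\ind\ind {\bf if} one of them is in $\Fix(P_i)$ {\bf then} \hfill (an {\em alarm})\\
\ind\ind\ind compute $F_i=|\Fix(P_i)|$ by testing all nodes\\
\ind\ind\ind {\bf if} $F_i=N$ {\bf then} abandon this attempt\\
\ind\ind\ind {\bf if} $i\le F_i<N$ {\bf then return} $P_i$
\end{algorithm}

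\begin{algorithm}[ht]
\caption{{\tt Label}$(A,\delta)$}
$A_0\leftarrow{\tt Contract}(A,V)$; \ $\ell\leftarrow0$\\
{\bf while} $A_\ell$ is not regular {\bf do}\\
\ind $Q_\ell\leftarrow{\tt FindQuery}(A_\ell,\ell,\delta/2^{\ell+1})$\\
\ind $A_{\ell+1}\leftarrow{\tt Next}(A_\ell,Q_\ell)$; \ $\ell\leftarrow\ell+1$\\
{\bf return} $\code(A,v)$, for any node $v$ of $A_\ell$, and the advice $(Q_0,\dots,Q_{\ell-1})$
\end{algorithm}

Whatever the coins, a query returned by {\tt FindQuery} splits $B$. Hence {\tt Elect} succeeds on $A$ with any advice returned by {\tt Label}, and it goes through the same tuples $A_\ell$.

The {\em ideal execution} of {\tt Label} is the one in which an alarm is raised at every index $i$, without sampling. It depends neither on the coins nor on $\delta$. If it terminates, we denote the code that it returns by $\can_\rho(A)$.

\begin{theorem}\label{main}
There is a set $R$ of seeds, of probability 1, such that the following holds for all $0<\delta\le1/2$.
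\begin{enumerate}
\item For every $\rho\in R$, the function $\can_\rho$ is a canonical labeling of all connected automata.
\item For every $\rho\in R$ and every connected automaton $A$, Algorithm ${\tt Label}(A,\delta)$ returns $\can_\rho(A)$ with probability at least $1-\delta$ over the coins. Any code that it returns is an isomorphic copy of $A$.
\item For every connected automaton with $n$ nodes and $d$ letters, the expected time of the algorithm, over the seed and the coins, is $O((d+\log(1/\delta))\,n\log^2n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first study a single attempt on a fixed connected non-regular tuple $B$ with $N$ nodes and $D$ letters. Let $G$ be the group generated by these letters. By Proposition~\ref{reg}, $|G|\ge2N$.

Given $g_1,\dots,g_t$, let $\nu_t$ be the distribution on $G$ of $c(e)$, for uniform $e\in\{0,1\}^t$. Let $\kappa_t=\|\nu_t\|^2=\sum_{x\in G}\nu_t(x)^2$. This is the probability that two independent samples from $\nu_t$ coincide, and $\kappa_0=1$. The first two claims show that it falls quickly.

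\begin{claim}\label{step}
We always have $\kappa_t\le\kappa_{t-1}$. For any values of $g_1,\dots,g_{t-1}$ with $\kappa_{t-1}>1/(0.92|G|)$, we have $\kappa_t\le0.99\,\kappa_{t-1}$ with conditional probability at least $1/6$.
\end{claim}

Write $\nu=\nu_{t-1}$ and $\kappa=\kappa_{t-1}$. For $g\in G$, let
\[
\nu^g(x)=\nu(xg^{-1})\qquad\mbox{and}\qquad\Delta(g)=\|\nu-\nu^g\|/\|\nu\| .
\]
Translations preserve the norm, and $\nu^{gg'}=(\nu^g)^{g'}$. Hence $\Delta(g^{-1})=\Delta(g)$ and $\Delta(gg')\le\Delta(g)+\Delta(g')$. A random definition of form (I) yields the element $g$ with probability
\[
p(g)=\sum_{x\in G}\nu(xg^{-1})\nu(x)=\kappa\,(1-\Delta(g)^2/2).
\]
Since $\nu_t=(\nu+\nu^{g_t})/2$, we get $\kappa_t=(\kappa+p(g_t))/2=\kappa\,(1-\Delta(g_t)^2/4)$. This gives the first assertion. For the second, it suffices to show that one of the two forms yields $\Delta(g_t)>1/5$ with probability at least $1/3$.

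\smallskip\noindent
Case 1. Some $u\in G$ satisfies $2/5<\Delta(u)\le4/5$.

Let $Z=\{g:\Delta(g)\le1/5\}$. For $g\in Z$ we have $1/5<\Delta(gu)\le1$. Thus $gu\notin Z$ and $p(gu)\ge\kappa/2\ge p(g)/2$. It follows that $1\ge p(Z)+p(Zu)\ge\frac32p(Z)$. So form (I) yields an element outside $Z$ with probability at least $1/3$.

\smallskip\noindent
Case 2. There is no such $u$.

Then $K=\{g:\Delta(g)\le2/5\}$ is closed under products, and so it is a subgroup. If $K=G$, then $1=\sum_g p(g)\ge0.92\,\kappa|G|$, contrary to the assumption. Hence some letter is outside $K$. Let $a_j$ be the last such letter, and fix all exponents in form (II) except $e_j$. The two possible products are $xy$ and $xa_jy$, for some $x\in G$ and $y\in K$. If both were in $K$, then $x$ and $a_j$ would be in $K$. So form (II) yields an element outside $K$ with probability at least $1/2$. The claim follows.

\begin{claim}\label{flat}
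With probability at least $1/2$, the recipe satisfies $\kappa_k\le0.55/N$.
\end{claim}

Continue the random recipe indefinitely. Call step $t$ {\em good} if $\kappa_{t-1}\le1/(0.92|G|)$ or $\kappa_t\le0.99\,\kappa_{t-1}$. Whatever the past, a step is good with probability at least $1/6$. Let $q=\lceil100\ln(2N)\rceil$. The expected position of the $q$th good step is at most $6q$. By Markov's inequality, this position is at most $k=12q$ with probability at least $1/2$. In that event, either $\kappa_k\le1/(0.92|G|)\le1/(1.84N)$ or $\kappa_k\le0.99^q\le1/(2N)$. Both bounds are below $0.55/N$, as claimed.

\medskip
From now on, $F_i=|\Fix(P_i)|$ is defined for all $i\le N$, whether or not the procedure computes it. The {\em winner} of the attempt is the smallest $i$ with $F_i\ge i$, if there is one. The attempt is {\em successful} if it has a winner $i$ and $F_i<N$. These notions do not involve the coins. The ideal execution returns the query of the winner of the first successful attempt.

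Given the recipe, the variables $F_1,\dots,F_N$ are independent copies of one variable $F$. It is the number of nodes $v$ with $vc=vc'$, where $c$ and $c'$ are independent samples from $\nu_k$.

\begin{claim}\label{win}
An attempt is successful with probability at least $1/25$.
\end{claim}

Fix a recipe with $\kappa_k\le0.55/N$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^N\Pr[F\ge i]\;=\;\E[F]\;=\;\sum_v\sum_u\Pr[vc=u]^2\;\ge\;\sum_v\frac1N\;=\;1,
\]
where $u$ and $v$ range over the nodes of $B$. Hence the probability that there is no winner is
\[
\prod_{i=1}^N(1-\Pr[F\ge i])\le \exp(-1)<0.37 .
\]
Moreover, $F=N$ holds only if $c=c'$. So the probability that some $F_i$ equals $N$ is at most $N\kappa_k\le0.55$. For this recipe, the attempt is therefore successful with probability at least $0.08$. Together with Claim~\ref{flat}, this proves the claim.

\begin{claim}\label{agree}
Fix the tape of an attempt. If the attempt is not successful, then it returns no query, whatever the coins. If it is successful with winner $i$, then it returns $P_i$ with probability at least $1-\eta$.
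\end{claim}

The inner loop can be interrupted only at an index $j$ with $F_j\ge j$. So if there is no winner, nothing is returned, and if $i$ is the winner, the loop reaches $i$. If $F_i=N$, then the alarm is certain and the attempt is abandoned. If $F_i<N$, then $P_i$ is returned unless all samples miss $\Fix(P_i)$. This has probability at most $(1-i/N)^{m_i}\le\eta$, as claimed.

\medskip
An alarm at an index $i$ with $F_i<i$ is called {\em false}. It costs a pass over all nodes and does not end the attempt. The next claim rests on the fact that, if false alarms at $i$ are likely, then the attempt is unlikely to get as far as $i$.

\begin{claim}\label{cost}
The expected time of an attempt is $O(DN\log N+N\log^2N\log(1/\eta))$.
\end{claim}

Fix an arbitrary recipe, and let
\[
\lambda_i=\sum_{j=1}^{i-1}\Pr[F\ge j]=\E[\min(F,i-1)].
\]
Different indices use independent vectors and independent samples. If the loop reaches $j$, it is interrupted there with probability at least $(1-\eta)\Pr[F\ge j]\ge\Pr[F\ge j]/2$. Hence it reaches $i$ with probability at most $\exp(-\lambda_i/2)$. Given that it reaches $i$, the union bound over the samples shows that a false alarm occurs there with probability at most
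\[
\frac{m_i}{N}\,\E[F\cdot\mathbf 1_{F<i}]\le\frac{m_i}{N}\,\lambda_i .
\]
We have $\lambda\exp(-\lambda/2)\le1$ for all $\lambda\ge0$. So the expected number of false alarms is at most $M/N$, where
\[
M=\sum_{i=1}^Nm_i=O(N\log N\log(1/\eta)).
\]
At most one alarm is not false. An alarm takes time $O(Nk)$, all samples together take time $O(Mk)$, and reading the tape and tabulating take time $O(DNk+Nk^2)$. Since $k=O(\log N)$, the claim follows.

\medskip
We can now prove the three parts of the theorem.

1. The tuple $A_\ell$ is independent of the tapes of level $\ell$. By Claim~\ref{win}, the ideal execution on a fixed automaton terminates with probability 1. There are countably many automata with nodes $1,\dots,n$, over all $n$. Hence the set $R$ of seeds for which all these executions terminate has probability 1.

Let $\rho\in R$, and let $\varphi:A\to B$ be an isomorphism. We show by induction that, in the two ideal executions, $\varphi$ restricts to an isomorphism $A_\ell\to B_\ell$. For $\ell=0$ this is Lemma~\ref{contract}. If it holds for $\ell$, then $A_\ell$ and $B_\ell$ are either both regular or both non-regular. In the latter case, each tape is parsed into the same queries $P_i$, and the numbers $F_i$ agree. So the same query $Q_\ell$ is selected, and Lemma~\ref{contract} gives the statement for $\ell+1$. Thus both executions produce the same advice. By Lemma~\ref{elect} and Proposition~\ref{root}, $\can_\rho(A)$ does not depend on the final choice of $v$ and equals $\can_\rho(B)$.

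2. Suppose that the execution agrees with the ideal one before level $\ell$. By Claim~\ref{agree}, it surely reaches the first successful attempt of that level, and then it selects the ideal query with probability at least $1-\delta/2^{\ell+1}$. These error bounds sum to at most $\delta$. Every $\code(A,v)$ is a copy of $A$, which gives the second assertion.

3. Condition on the execution before level $\ell$. The attempts at this level are independent and identically distributed. By Claims~\ref{win} and~\ref{agree}, each returns a query with probability at least $1/50$. Whether an attempt is made depends only on the earlier ones. Hence the expected time of {\tt FindQuery} is at most 50 times that of one attempt. By Claim~\ref{cost}, Proposition~\ref{reg} and (\ref{eq:levels}), level $\ell$ takes expected time
\[
O\Big(dn\log n+\frac{n}{2^\ell}\,\big(\ell+\log(1/\delta)\big)\log^2n\Big),
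\]
apart from the call of {\tt Contract}. Summing over $\ell\le\log n$ and adding $O(dn\log n)$ for these calls gives the stated bound.
\end{proof}

\section{Labeling in the disconnected case}

Components can now be labeled separately. Since they share the seed, isomorphic components get equal codes without ever being compared.

\begin{theorem}\label{union}
For every $\rho\in R$, the function $\can_\rho$ extends to a canonical labeling of all disjoint unions of connected automata, and in particular of all tuples. For $0<\delta\le 1/2$, it can be computed with error probability at most $\delta$ in expected time $O((d+\log(n/\delta))\,n\log^2n)$.
\end{theorem}

\begin{proof}
Sort the codes $\can_\rho(C)$ of the components $C$, first by size and then lexicographically, and place them on consecutive intervals of $\{1,\dots,n\}$. The result depends only on the multiset of isomorphism types of the components, so it is a canonical labeling.

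To compute it, run ${\tt Label}(C,\delta/n)$ on every component with the same seed. The error bound follows from the union bound. The time bound follows from Theorem~\ref{main} by linearity of expectation, since finding the components and merge-sorting their codes takes time $O(dn\log n)$.
\end{proof}

Applied to the union of a collection of connected automata, this partitions the collection into isomorphism classes in time near-linear in its total size.

For simultaneous conjugacy the error can be removed. Equal outputs always exhibit an isomorphism. Different outputs might be due to unlucky coins. However, a negative answer can be certified by a single component that occurs a different number of times in the two inputs, and the advice of this component lets us count its copies exactly.

\begin{algorithm}[ht]
\caption{{\tt Conjugate}$(A,B)$}
{\bf repeat}\\
\ind draw a new seed, and use it to run ${\tt Label}(C,1/(4n))$ on all components $C$ of $A$ and $B$\\
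\ind {\bf if} $A$ and $B$ get the same multiset of codes {\bf then return} the resulting isomorphism\\
\ind $C\leftarrow$ a component whose code $X$ has different multiplicities in the two multisets\\
\ind {\bf for all} components $C'$ of $A$ and $B$ that have the same size as $C$ {\bf do}\\
\ind\ind run {\tt Elect} on $C'$ with the advice obtained for $C$\\
\ind\ind {\bf if} it returns a set $L$, and $\code(C',v)=X$ for a node $v\in L$ {\bf then} mark $C'$\\
\ind {\bf if} $A$ and $B$ have different numbers of marked components {\bf then return} ``not conjugate''\\
\ind erase all marks
\end{algorithm}

\begin{theorem}\label{scp}
For any two $d$-tuples of permutations of $n$ points, Algorithm {\tt Conjugate} finds a conjugating permutation or reports that none exists. Its answer is always correct, and its expected time is $O((d+\log n)\,n\log^2n)$.
\end{theorem}

\begin{proof}
If the multisets agree, pair the components with equal codes. Proposition~\ref{root} gives an isomorphism for each pair, and their union is an isomorphism from $A$ to $B$.

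Otherwise, we show that $C'$ is marked if and only if $C'\cong C$, whatever the seed and the coins. A marked component is isomorphic to $X$, and hence to $C$. Conversely, {\tt Elect} succeeds on $C$ with the advice of $C$, and the elected nodes give the code $X$. By Lemma~\ref{elect} and Proposition~\ref{root}, the same holds for every $C'\cong C$, and it suffices to test one node $v\in L$. Hence the answer ``not conjugate'' is correct.

There are at most $2n$ components. So with probability at least $1/2$, every call of {\tt Label} in an iteration returns the value of $\can_\rho$. Then two components have equal codes exactly when they are isomorphic. In this event, either the multisets agree, or the marked components are those with code $X$. In both cases the iteration gives an answer.

The calls of {\tt Label} in one iteration take expected time $O((d+\log n)n\log^2n)$. By Lemma~\ref{elect}, the rest of the iteration takes time $O(dn\log^2n)$. Iterations are independent and identically distributed, so the total expected time is at most twice that of one iteration.
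\end{proof}

\begin{theorem}\label{cent}
Given $d$ permutations of $n$ points and $0<\delta\le1/2$, one can compute in expected time $O((d+\log(n/\delta))\,n\log^2n)$ a list of permutations that commute with all of them. With probability at least $1-\delta$, this list generates their centralizer in the symmetric group. Each permutation in the list is given by its values on the points that it moves.
\end{theorem}

\begin{proof}
Label and sort the components as in Theorem~\ref{union}. For a component $C$, let $L$ be the node set of the final regular tuple. Proposition~\ref{reg} gives at most $\log n$ generators of the automorphism group of this tuple. They extend to $C$ by Lemma~\ref{contract}, and Proposition~\ref{root} computes each extension in linear time from the image of one node. The extensions generate a subgroup of $\Aut(C)$ that is transitive on $L$. By Lemma~\ref{elect}, $|\Aut(C)|=|L|$, so this subgroup is all of $\Aut(C)$.

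Output these generators for all components. In addition, for any two consecutive components with equal codes, output the automorphism that exchanges their nodes with equal numbers. This takes total time $O(dn\log n)$.

Suppose that no call of {\tt Label} erred. Then the exchanges realize every permutation of the components that preserves isomorphism types. So any automorphism can be multiplied by exchanges to map each component to itself, after which it lies in the product of the groups $\Aut(C)$.
\end{proof}

Finally, we translate the main theorem to other structures. A {\em complete invariant} is a string that is equal for two objects exactly when they are equivalent.

\begin{proposition}\label{appl}
For each of the following classes, every seed in $R$ defines a complete invariant. It can be computed with error probability at most $\delta\le 1/2$ in expected time $O(m\log^2m\log(1/\delta))$.
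\begin{enumerate}
\item Connected port-labeled graphs with $m\ge1$ edges, up to port-preserving isomorphism.
\item Maps with $m\geq 1$ edges on arbitrary closed connected surfaces, up to isomorphism.
\item Connected triangulations of a fixed dimension, given by gluings of the facets of $m$ simplices, up to renaming the simplices and their vertices.
\item Non-trivial subgroups of a fixed finitely generated free group, given by generators of total length $m$, up to conjugacy.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we encode the object by a connected automaton with $O(m)$ nodes and $O(1)$ letters, so that equivalence of objects becomes isomorphism of automata. Theorem~\ref{main} then applies.

1. The nodes are the pairs $(v,p)$, where $p$ is a port at vertex $v$, and the color of $(v,p)$ is $p$. One letter moves cyclically to the next port at $v$, and the other moves to the opposite end of the edge. The cycles of these two letters recover the vertices and the edges.

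2. An oriented map is a connected tuple of two permutations of its $2m$ darts. A general map is a connected tuple of three involutions of its $4m$ flags. Isomorphisms of maps are the isomorphisms of these tuples, cf.~\cite[Section 2]{KMNZ}.

3. A node is a simplex together with an ordering of its vertices. There is one letter for each exchange of two adjacent positions in the ordering. One more letter crosses the facet opposite to the last vertex and transports the ordering through the gluing. If this facet is not glued, the letter fixes the node and the node has color 1. All other nodes have color 0. A bijection that commutes with the exchanges is induced by a renaming of the simplices and of their vertices. It also respects the last letter and the colors exactly when this renaming preserves the gluings.

4. The folded Stallings graph of the subgroup can be computed in time $O(m\log^*m)$ \cite{To}. Forget its base vertex and repeatedly delete vertices of degree 1. Two non-trivial finitely generated subgroups are conjugate if and only if the resulting edge-labeled directed graphs are isomorphic \cite[Section 7]{KM}. The edge ends at each vertex carry distinct generators or inverse generators. Order these symbols once and for all, and use them as the ports in Part 1.
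\end{proof}

\section{Conclusion}

We showed that, given a common random seed, a leader can be elected canonically in any connected automaton in near-linear expected time. This yields canonical labelings of maps, triangulations and arbitrary tuples of permutations. It also determines the zero-error randomized complexity of general simultaneous conjugacy up to polylogarithmic factors.

Randomness enters at two places. The seed supplies products of letters among which one is likely to fix many nodes, and the coins locate these nodes. We do not know how to remove either of them. The main remaining question is whether some canonical labeling of connected tuples can be computed deterministically in time $O(n^{2-\varepsilon})$ for fixed $d$. A second one is whether a large collection of connected tuples can be partitioned into isomorphism classes in near-linear expected time without error. Our certificate handles one class at a time, which suffices for simultaneous conjugacy but not for this task.

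\end{document}
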